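\documentclass[12pt, a4paper]{article}
\usepackage{amsmath,amssymb}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\eps}{\varepsilon}

\title{\large\bf Four-dimensional geometrization of a massive charged particle\\
in an arbitrary electromagnetic field}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{document}
\maketitle
\begin{abstract}
The motion of a massive charged particle in any smooth, time-dependent
electromagnetic field is obtained from null geodesics of four-dimensional
metrics $g_{00}dt^2-|dx|^2$, without torsion or nonmetricity. We construct a
sequence of such metrics in which $g_{00}$ is a universal algebraic function
of the potential. Every limit of their fastest light rays, emitted outside a
set of vanishing density, is a world line of the particle, of its antiparticle
or of a photon. Every sufficiently short piece of a world line, whatever its
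velocity, is such a limit. No single four-dimensional metric makes all world
lines null, so the limit cannot be avoided.

We also prove the wave counterpart. On a second family of four-spaces, the
massless wave equation and the two-component Weyl equation reproduce the
massive Klein--Gordon and Dirac equations in the given field, with an error of
first order in the scale of the geometry.
\end{abstract}

n1. De Broglie proposed to treat a massive particle by the rules that govern
light. Korotchenko \cite{K} read this as a geometric programme in two steps.
One first finds a four-space in which the particle follows null (isotropic)
geodesics. One then recovers the quantum equations from a free wave equation,
which for him is the de Rham equation $\triangle k=0$ for a one-form $k$.

The paper \cite{K} takes the first step for potential fields. In units
$c=\hbar=1$ its metric is
\begin{equation}\label{metric}
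 g=g_{00}(t,x)\,dt^2-|dx|^2,\qquad x\in\R^3,
\end{equation}
where $g_{00}$ is the squared speed of the particle. The trajectories are
geodesics of a connection that has both torsion and nonmetricity.

\medskip
n2. Two things limit that construction. First, it allows only one speed at each
event, which in a static potential means one energy, and the metric degenerates
where the particle stops. Second, the rays of a wave operator are the null
geodesics of the Levi-Civita connection, so torsion and nonmetricity do not
steer them.

A better choice of metric cannot remove the first limitation. The velocities of
particles passing through an event fill an open ball, and a nonzero quadratic
form does not vanish on an open set. Hence no metric on space-time makes all
world lines null.

We show that both limitations disappear for a \emph{sequence} of metrics of the
same form (\ref{metric}). Table 1 compares the two results.
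\begin{center}
\begin{tabular}{||p{62mm}|p{62mm}||}
\multicolumn{2}{r}{Table 1}\\ \hline
\multicolumn{1}{||c|}{construction of \cite{K}} &
\multicolumn{1}{c||}{Theorem 1 below}\\ \hline\hline
torsion and nonmetricity & Levi-Civita connection\\ \hline
potential fields & all smooth electric and magnetic fields, with any time
dependence\\ \hline
one speed at each event & all velocities at once, including rest\\ \hline
$g_{00}$ is read off from the motion & $g_{00}$ is algebraic in the potential
at the same event\\ \hline
exact representation & uniform limit, on least-action pieces of world lines\\
\hline\hline
\end{tabular}
\end{center}
Theorem 1 is stated in n4 and proved in n5--n10. The second step of the
programme is treated in n11 and n12.

\medskip
n3. The known geometrizations each give up something. The Jacobi--Maupertuis
metric and its relativistic and magnetic versions \cite{Jac} require a
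stationary field and a fixed energy. The lifts of Kaluza, Klein and Fock
\cite{KK} and of Eisenhart \cite{Eis} cover time-dependent fields and all
energies, but need a fifth dimension. On space-time itself one can use a
Finsler metric, whereas no affine connection has all the world lines in a
nontrivial field as geodesics (see \cite{LM} for a recent account). We shall
use the five-dimensional lift as a tool, together with its relation to the
action, which is due to Minguzzi \cite{M1}.

Our method is to encode the fifth coordinate in the fine structure of
three-space. Two ideas come from metric geometry. Dimension can increase in a
limit of Riemannian spaces \cite{CFO}, and thin fast channels allow conformally
flat metrics to imitate other length metrics \cite{chan}. Those results concern
static distances, with a structure fitted to the given target. Here one static
structure must serve every time-dependent field, and the rays from nearly every
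point must be controlled.

For waves we use the standard method of correctors \cite{BLP}. A mass term was
obtained from geometric microstructure by Khrabustovskyi \cite{Kh}. The factor
$2/3$ in n11 is the diffusion constant of cubic minimal surfaces \cite{AW}.
Spinors on minimal surfaces are treated in \cite{Fr}, and band structures of
graphene on such surfaces are computed in \cite{KA}. To our knowledge,
Theorems 1--3 are new.

\medskip
n4. Fix an inertial frame, a mass $m>0$, a charge $e$ and a smooth
electromagnetic potential on $\R\times\R^3$. No field equations or growth
conditions are assumed. A gauge transformation removes the scalar potential.
Let $A(t,x)$ be the remaining vector potential and put $a=eA/m$. All curves are
parametrized by $t$ unless stated otherwise. For a Lipschitz curve with
$|\dot x|\le1$ let
\begin{equation}\label{action}
 I_\pm[x]=\int_{t_0}^{t_1}\Big(\sqrt{1-|\dot x|^2}\mp a\cdot\dot x\Big)dt .
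\end{equation}
The action for the charge $\pm e$ is $-mI_\pm$. A \emph{world line} is a
solution of the corresponding Lorentz equation with $|\dot x|<1$. We call it
\emph{optimal} if it maximizes $I_\pm$ among curves with the same ends, and
\emph{strictly optimal} if it is the only maximizer.

Every sufficiently short piece of a world line is strictly optimal, by the
Weierstrass criterion. Indeed, the piece lies in a local field of extremals,
competitors cannot leave that field because $|\dot x|\le1$, and the integrand
is strictly concave in $\dot x$.

A curve is \emph{achronal} if no two of its points can be joined by a timelike
curve. A \emph{fastest ray} is an achronal null geodesic of the Levi-Civita
connection. The fastest rays from an event generate the boundary of its future.

\medskip\noindent{\bf Theorem 1.} {\it There are smooth $\Z^3$-periodic
functions $\chi_j(x)$ and matrices $M_j(x)$, $j=1,2,\dots$, independent of the
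field and of the particle, with the following properties. The set
$U_j=\{\chi_j=0\}$ fills the unit cube up to a volume less than $2/j$. For any
smooth $a$, let $g_j$ be the metric (\ref{metric}) with
\begin{equation}\label{main}
 g_{00}=\frac1{1+|\nabla\chi_j(x)+M_j(x)\,a(t,x)|^2}\in(0,1].
\end{equation}
Let $t_0<t_1$, and let $p_j\in U_j$ be any points converging to a point $p$.
\begin{itemize}
\item[(a)] Every sequence of fastest rays $x_j:[t_0,t_1]\to\R^3$ of $g_j$ with
$x_j(t_0)=p_j$ has a uniformly convergent subsequence. Each limit is an optimal
world line of mass $m$ and charge $e$ or $-e$, or a straight line traversed at
speed $1$.
\item[(b)] Every strictly optimal world line $x:[t_0,t_1]\to\R^3$ of charge
$\pm e$ with $x(t_0)=p$ is the uniform limit of fastest rays
$x_j:[t_0,T_j]\to\R^3$ of $g_j$, with $x_j(t_0)=p_j$ and $T_j\to t_1$. The rays
also record the action: $\chi_j(x_j(T_j))\to\pm I_\pm[x]$.
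\end{itemize}}
\noindent In (b) the curve $x_j$ is continued as a constant after $T_j$.

\medskip
n5. We collect the known facts needed for the proof. The symbol $\ll$ means
that two events are joined by a future timelike curve. In a smooth space-time
this relation is open, and it persists when a causal curve is attached at
either end. If a Lipschitz causal curve is not a null geodesic, its ends are
related by $\ll$ \cite{M2}. In particular, an achronal causal curve is a null
geodesic.

Let $z=(x,y)\in\R^3\times\R$. Kaluza's metric is
\begin{equation}\label{kaluza}
 G=dt^2-\|dz\|_{t,x}^2,\qquad
 \|(u,w)\|_{t,x}^2=|u|^2+(w+a(t,x)\cdot u)^2 .
\end{equation}
Its null geodesics are generated by the Hamiltonian
$\sqrt{|\xi-\xi_ya|^2+\xi_y^2}$, where $(\xi,\xi_y)$ are the momenta. The
conserved momentum $\xi_y$ can be scaled to $m$, $-m$ or $0$. The value $0$
gives a straight light ray. The value $\pm m$ gives a world line of charge
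$\pm e$, with
\begin{equation}\label{lift}
 \dot y=\pm\sqrt{1-|\dot x|^2}-a\cdot\dot x .
\end{equation}
We call $(x,y)$ the \emph{lift} of the world line. Along it $y$ changes by
$\pm I_\pm[x]$. We argue for the upper sign, the other case being symmetric.

Let $x$ be strictly optimal, and let $(x',y')$ be a $G$-causal curve with the
same ends as the lift. Then
$\dot y'\le\sqrt{1-|\dot x'|^2}-a\cdot\dot x'$, so $I_+[x]\le I_+[x']$. Hence
$x'=x$. The inequality for $\dot y'$ is then an equality almost everywhere, so
$y'=y$.

Suppose instead that $I_+[x']>I_+[x]$ for some competitor $x'$. Put
$x_s=(1-s)x+sx'$, and let $s_0<1$ be the last value with $I_+[x_s]=I_+[x]$. For
$s$ slightly above $s_0$ we have $\sup|\dot x_s|<1$, and there is
$\lambda\in(0,1)$ with
\[
 \int_{t_0}^{t_1}\Big(\lambda\sqrt{1-|\dot x_s|^2}
 -a(t,x_s)\cdot\dot x_s\Big)dt=I_+[x].
\]
Taking this integrand as $\dot y$ gives a causal curve that joins the ends of
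the lift and is not null. Hence
\begin{itemize}
\item[(K1)] the lift of a strictly optimal world line is the only $G$-causal
curve between its ends;
\item[(K2)] a world line with an achronal lift is optimal.
\end{itemize}

n6. The construction starts from two periodic surfaces on which long distances
are almost Euclidean. Periodic means $\Z^3$-periodic, and $T^3=\R^3/\Z^3$.

Let $0<\delta<1$. Choose a finite set $\mathcal K$ of nonzero integer vectors,
containing the three coordinate vectors, such that the convex hull of the
vectors $k/|k|$ contains the ball of radius $1/(1+\delta)$ about the origin.
For each $k\in\mathcal K$ take two closed straight lines of direction $k$ in
$T^3$, marked $+$ and $-$. After generic translations all these lines are
disjoint. Join the lines of each mark by arcs, so as to obtain two disjoint
connected graphs.

Thicken the graphs to disjoint smooth handlebodies of total volume less than
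$\delta$. Use round tubes about the lines and much thinner handles about the
arcs, so that one closed straight generator of each tube remains on the
boundary. Let $K^\pm\subset\R^3$ be the preimages of the handlebodies. Let
$\Sigma^\pm=\partial K^\pm$, and let $\Omega$ be the closure of
$\R^3\setminus(K^+\cup K^-)$.

The boundary of a handlebody is connected. Ours contain closed lines in the
three coordinate directions, so $\Sigma^+$ and $\Sigma^-$ are connected too. By
periodicity, two points of $\Sigma^\pm$ at Euclidean distance at most $4$ are
joined on it by a path of bounded length.

For arbitrary $p,q\in\Sigma^\pm$ write
\[
 q-p=\sum_{k\in\mathcal K}\lambda_k\frac k{|k|},\qquad \lambda_k\ge0,\qquad
 \sum\lambda_k\le(1+\delta)|q-p| .
\]
This defines a polygon from $p$ to $q$ with at most $|\mathcal K|$ sides. A
shift of length less than $2$ carries each side into a straight line on
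$\Sigma^\pm$. Follow the shifted sides and close the gaps by paths of bounded
length. Note also that $\Omega/\Z^3$ is compact and connected, since a graph
does not separate a three-manifold. Thus, for some constant $C$,
\begin{itemize}
\item[(S1)] any $p,q\in\Sigma^\pm$ are joined on $\Sigma^\pm$ by a path of
length at most $(1+\delta)|p-q|+C$;
\item[(S2)] any point of $\Omega$ is joined within $\Omega$ to each of
$\Sigma^+$, $\Sigma^-$ by a path of length at most $C$.
\end{itemize}

n7. We next build a function whose graph nearly fills a slab in $\R^4$ and has
almost Euclidean inner distances. Fix $j$. In this item
$\hat p=(p,\chi^0(p))$, where $\chi^0$ is the function to be defined. The
\emph{graph length} of a path $c$ is the Euclidean length of $\hat c$.

Let $\nu$ be the unit normal of $\Sigma^\pm$ pointing into $K^\pm$. Choose
$r\in(0,1)$ so small that $p'+rs\nu(p')$, with $p'\in\Sigma^\pm$ and
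$0\le s\le1$, parametrizes a collar, and that for fixed $s$ this map stretches
lengths by at most $1+\delta$. Let $f:[0,1]\to[0,j]$ be smooth and
nondecreasing, equal to $0$ near $0$ and to $j$ near $1$. Put $F=0$ on
$\Omega$, $F=\pm f(s)$ on the collars, and $F=\pm j$ on the rest of $K^\pm$.
Define
\[
 \chi^0(x)=F(x/\eps),\qquad 1/\eps\in\mathbb N .
\]
The constants in $O(\eps)$ below depend only on the objects chosen before
$\eps$.

Let $|p-q|\le1$, and suppose first that $\chi^0(p),\chi^0(q)\ge0$. Each of the
two points can be moved into the scaled collar of $\Sigma^+$ along a path of
length $O(\eps)$ on which $\chi^0$ is constant; at height $0$ this uses (S2).
Let $(p',s_0)$ and $(q',s_1)$ be the resulting collar coordinates. By (S1), a
path on $\eps\Sigma^+$ of length $\ell\le(1+\delta)|p-q|+O(\eps)$ joins $p'$ to
$q'$.

Let $s$ run from $s_0$ to $s_1$, and advance along this path in proportion to
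$f(s)-f(s_0)$. If $f(s_0)=f(s_1)$, change $s$ first and advance afterwards. The
normal displacement contributes at most $\eps$, so the total graph length is at
most
\[
 \sqrt{(1+\delta)^2\ell^2+(f(s_1)-f(s_0))^2}+O(\eps)
 \le|\hat p-\hat q|+3\delta+O(\eps).
\]
Two nonpositive heights are treated in the same way on $\Sigma^-$. If the
heights have opposite signs, the chord from $\hat p$ to $\hat q$ passes within
$O(\eps)$ of a graph point of height $0$, and we apply the estimate twice. The
excess is then at most $6\delta+O(\eps)$.

Finally, $\chi^0$ takes every value in $[-j,j]$ in each cell of side $\eps$.
Taking $\delta=1/(7j)$ and then $\eps$ small, we obtain:
\begin{itemize}
\item[(G1)] $\chi^0=0$ outside a set of volume less than $1/j$ per unit cube;
\item[(G2)] each point of $\R^3\times[-j,j]$ is within $1/j$ of the graph;
\item[(G3)] any $p,q$ with $|p-q|\le1$ are joined by a piecewise smooth path of
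graph length at most $|\hat p-\hat q|+1/j$.
\end{itemize}

n8. The metric (\ref{metric}) assigns the same speed to all directions, while
the metric of the graph does not. We now make the two agree along a network of
arcs.

Put $\Lambda=1+\max|\nabla\chi^0|$ and $\mu=1/(j\Lambda)$. Choose a periodic,
locally finite set $X$ that comes within $\mu$ of every point. For each pair of
distinct points of $X$ at distance at most $1$ take a path as in (G3), making
the choice periodically. This gives finitely many paths in $T^3$.

Embeddings of a compact one-manifold in a three-manifold are dense among smooth
maps. So, after smoothing and a small perturbation, the paths are disjoint
embedded arcs in $T^3$. We arrange that their ends move by less than $\mu$ and
that their graph lengths grow by less than $1/j$. Their lifts to $\R^3$ will be
called \emph{channels}.

Prolong the channels slightly, and let $\pi$ be the nearest-point projection
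onto the prolonged arcs. Denote Jacobian matrices by a prime. On a channel
$\pi'=\tau\tau^T$, where $\tau$ is the unit tangent. Take $\rho\le\mu$ so small
that the $\rho$-neighbourhood of the channels has volume less than $1/j$ per
unit cube, and that $\pi$ is smooth there with $|\pi'|\le2$. Let
$0\le\beta\le1$ be a smooth periodic cutoff supported in this neighbourhood,
equal to $1$ near the channels, with $|\nabla\beta|\le2/\rho$. The data of
Theorem 1 are
\begin{equation}\label{data}
 \zeta_j=\beta\,(\pi(x)-x),\qquad \chi_j(x)=\chi^0(x+\zeta_j(x)),\qquad
 M_j=(1+\zeta_j')^T .
\end{equation}
They do not involve $a$, and (G1) gives the assertion about $U_j$. Since
$|\zeta_j|\le\rho$ and $|\zeta_j'|\le5$,
\begin{equation}\label{bounds}
 |\zeta_j|\le1/j,\qquad|\chi_j-\chi^0|\le1/j,\qquad |M_j|\le6,\qquad
 |\nabla\chi_j|\le6\Lambda .
\end{equation}
From now on $\hat p=(p,\chi_j(p))$. By (G2), every point of $\R^4$ is a limit
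of points $\hat p_j$.

Write $b_j=\nabla\chi_j+M_ja$ and $n_j=\sqrt{1+|b_j|^2}$. A curve is
$g_j$-causal exactly when $n_j|\dot x|\le1$. On a channel we have
$\zeta_j=0$, $M_j=\tau\tau^T$ and $\nabla\chi_j=M_j\nabla\chi^0$. Thus
$b_j=\tau\,(\tau\cdot\nabla\chi_j+\tau\cdot a)$ there, and for motion along a
channel
\begin{equation}\label{exact}
 n_j|\dot x|=\|\dot{\hat x}\|_{t,x}\qquad\mbox{for every field and at every
 time.}
\end{equation}

Now suppose that $\hat p_j\to z_0$ and $\hat q_j\to z_1$, where the
$x$-components of $z_0,z_1$ are less than $1$ apart. Choose points of $X$
within $\mu$ of $p_j$ and $q_j$, and take the corresponding channel. It is
omitted if the two points coincide. Its ends are joined to $p_j$ and $q_j$ by
segments of length at most $2\mu$.

By (\ref{bounds}), $\chi_j$ changes by at most $12/j$ on each segment. Also
$n_j\le1+6\Lambda+6|a|$, so $\mu n_j=O(1/j)$ on compact sets. Together with
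(G3) this gives, for large $j$:
\begin{itemize}
\item[(P)] $p_j$ is joined to $q_j$ by a segment, a channel and a segment. The
segments can be crossed by timelike motion in time $O(1/j)$. The graph of the
channel has ends tending to $z_0,z_1$ and length tending to $|z_1-z_0|$.
\end{itemize}

n9. We can now compare the causal structures of $g_j$ and $G$.

Let $x_j$ be $g_j$-causal curves on a fixed interval, with $\hat x_j(t_0)$
bounded. Since $|\dot x_j|\le1$, they stay in a compact set, and
$\frac d{dt}a(t,x_j)$ is bounded. Put
$y_j=\chi_j(x_j)+a(t,x_j)\cdot\zeta_j(x_j)$. By (\ref{data}) and
(\ref{bounds}),
\[
 y_j=\chi_j(x_j)+O(1/j),\qquad
 \dot y_j+a\cdot\dot x_j=b_j\cdot\dot x_j+O(1/j).
\]
Therefore
\[
 \|(\dot x_j,\dot y_j)\|_{t,x_j}\le n_j|\dot x_j|+O(1/j)\le1+O(1/j).
\]
A subsequence of $(x_j,y_j)$ converges uniformly, with weakly convergent
derivatives. The coefficients $a(t,x_j)$ converge uniformly and norms are
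convex. So the limit $z$ satisfies $\|\dot z\|_{t,x}\le1$ almost everywhere.

In the other direction, let $(t_0,z_0)\ll(t_1,z_1)$ for $G$, and let
$\hat p_j\to z_0$, $\hat q_j\to z_1$. Join the two events by a smooth curve
$z(t)=(x(t),y(t))$ with $\|\dot z\|_{t,x}\le1-3\eta$, where $\eta>0$. Divide
$[t_0,t_1]$ by points $s_k$ into intervals of length $h\le1/2$, and put
$\|\cdot\|_k=\|\cdot\|_{s_k,x(s_k)}$. Take $h$ so small that
\[
 (1+\eta)^{-1}<\frac{\|v\|_{t,x}}{\|v\|_k}<1+\eta
 \quad\mbox{for } v\ne0,\ \ s_k\le t\le s_{k+1},\ \ |x-x(s_k)|\le2h .
\]
Then $\|z(s_{k+1})-z(s_k)\|_k\le(1+\eta)(1-3\eta)h$.

Choose graph points tending to each $z(s_k)$, the first and last being
$\hat p_j$ and $\hat q_j$, and join consecutive ones by (P). Fix $k$.
Parametrize the graph $c_j$ of the channel on $[0,1]$ with constant Euclidean
speed $\ell_j$, and put $d_j=c_j(1)-c_j(0)$. By (P),
\[
 \int_0^1|\dot c_j-d_j|^2=\ell_j^2-|d_j|^2\to0 .
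\]
Hence $c_j$ converges uniformly to the chord, and its $\|\cdot\|_k$-length
tends to $\|z(s_{k+1})-z(s_k)\|_k$.

Run through the channel at $\|\cdot\|_k$-speed $1/(1+\eta)$. By (\ref{exact})
this motion is timelike for large $j$. The time needed, including the two
segments, has upper limit at most $(1+\eta)^2(1-3\eta)h<h$. Spend the rest of
the interval at rest, which is also timelike. Doing this for each of the
finitely many intervals joins $(t_0,p_j)$ to $(t_1,q_j)$. We have proved:
\begin{itemize}
\item[(C1)] if $x_j$ are $g_j$-causal and $\hat x_j(t_0)$ is bounded, then a
subsequence of $\hat x_j$ converges uniformly to a $G$-causal curve;
\item[(C2)] if $(t_0,z_0)\ll(t_1,z_1)$ for $G$, $\hat p_j\to z_0$ and
$\hat q_j\to z_1$, then $(t_0,p_j)\ll(t_1,q_j)$ for $g_j$ when $j$ is large.
\end{itemize}

n10. We complete the proof of Theorem 1. Since $p_j\in U_j$, we have
$\hat p_j\to(p,0)$.

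Let $x_j$ be fastest rays as in (a). By (C1), every subsequence of $\hat x_j$
has a further subsequence converging to a $G$-causal curve $z$. If two points
of $z$ were related by $\ll$, then by (C2) so would be the corresponding points
of $x_j$ for large $j$. This is impossible, so $z$ is achronal and hence a null
geodesic of $G$. By n5 and (K2), its projection is an optimal world line or a
straight light ray. This proves (a).

For (b), let $z$ be the lift of $x$ starting at $(p,0)$. Choose $q_j$ with
$\hat q_j\to z(t_1)$. Let $T_j$ be the earliest time at which a $g_j$-causal
curve from $(t_0,p_j)$ reaches $q_j$. For every $\eta>0$ we have
$(t_0,z(t_0))\ll(t_1+\eta,z(t_1))$, so (C2) gives $\limsup T_j\le t_1$.

By the Arzel\`a--Ascoli theorem, the time $T_j$ is attained by a causal curve
$x_j$. This curve is achronal, since otherwise its ends would be related by
$\ll$ and openness would give an earlier arrival. So $x_j$ is a fastest ray.

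Continue $x_j$ at rest up to time $t_1+1$. Any subsequence has a further
subsequence along which $T_j\to T\le t_1$ and $\hat x_j$ converges to a
$G$-causal curve. The limit starts at $z(t_0)$ and equals $z(t_1)$ for
$t\ge T$. By (K1) it coincides with $z$ on $[t_0,t_1]$. The curve $z$ is null,
so it is not constant on any interval, and therefore $T=t_1$. Hence the whole
sequence $\hat x_j$ converges to $z$. The $x$-component gives the convergence
of the rays, and the $y$-component gives the statement about the action.
Theorem 1 is proved.

\medskip
n11. We turn to the wave equations. The fifth coordinate is again placed across
a periodic surface, but now the surface is minimal.

Let $\Pi$ be the Schwarz P surface \cite{Me}. It is an embedded periodic
minimal surface, and $\bar\Pi=\Pi/\Z^3$ is closed, connected, orientable and of
genus $3$. Permutations and sign changes of the coordinates preserve $\Pi$ and
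each of its sides. Let $\nu$ be the unit normal, $P=1-\nu\nu^T$ the tangential
projection, and $\langle\cdot\rangle$ the mean over $\bar\Pi$. The symmetries
give $\langle\nu_i\nu_k\rangle=\delta_{ik}/3$ and make all odd moments of $\nu$
vanish. So the matrix $Q=\frac32P-1$ satisfies
\begin{equation}\label{means}
 \langle Q_{ik}\rangle=0,\qquad\langle\nu_lQ_{ik}\rangle=0,\qquad
 \mbox{and also}\quad\langle\nu\rangle=0 .
\end{equation}

On the four-manifold $W_\eps=\R\times\eps\Pi\times\R$ take the metric
\begin{equation}\label{W}
 dt^2-\kappa|dx|^2-(dy+a\cdot dx)^2 ,
\end{equation}
where $\kappa>0$ is a constant. For a small fixed $r$, the map
$(t,x,y)\mapsto(t,x+\eps r\tanh(y)\,\nu)$ identifies $W_\eps$ with an open
subset of space-time that comes within $O(\eps)$ of every event. On $\eps\Pi$
we use the norm
\[
 \|\phi\|_\eps^2=\frac{\eps}{{\rm Area}\,\bar\Pi}\int_{\eps\Pi}|\phi|^2dS .
\]
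For a continuous function of compact support it tends to the norm of
$L^2(\R^3)$. Put $D=\nabla-ieA$.

Take $\kappa=2/3$. The volume element of (\ref{W}) is $\kappa\,dt\,dS\,dy$. So
for $u=e^{imy}\phi(t,x)$ the free equation $\Box u=0$ reads
\begin{equation}\label{surfKG}
 \partial_t^2\phi-\tfrac32\Delta_A\phi+m^2\phi=0 ,
\end{equation}
where $\Delta_A$ is the magnetic Laplacian of $\eps\Pi$. Let $\psi$ solve the
Klein--Gordon equation
\begin{equation}\label{KG}
 \partial_t^2\psi-D^2\psi+m^2\psi=0
\end{equation}
on $\R\times\R^3$, with smooth Cauchy data of compact support at $t=0$. Let
$\phi_\eps$ solve (\ref{surfKG}) with the restrictions of these data. Both
equations have a propagation speed independent of $\eps$. So for $|t|\le T$ all
supports lie in a fixed ball.

The mean curvature of $\eps\Pi$ vanishes, so $\Delta_A\psi=P_{ik}D_iD_k\psi$ on
it. By (\ref{means}) there are smooth functions $w_{ik}$ on $\bar\Pi$ with
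$\frac32\Delta w_{ik}=-Q_{ik}$. Put
\[
 \tilde\phi=\psi+\eps^2w_{ik}(x/\eps)D_iD_k\psi .
\]
The product rule gives, uniformly,
\[
 \tfrac32\Delta_A\tilde\phi=(\tfrac32P_{ik}-Q_{ik})D_iD_k\psi+O(\eps)
 =D^2\psi+O(\eps).
\]
Hence $v=\phi_\eps-\tilde\phi$ satisfies (\ref{surfKG}) with a right-hand side
$R$ for which $\|R\|_\eps=O(\eps)$. Its energy
\[
 \mathcal E=\|\partial_tv\|_\eps^2+\tfrac32\|PDv\|_\eps^2+m^2\|v\|_\eps^2
\]
obeys $\mathcal E(0)=O(\eps^2)$ and
\[
 |\dot{\mathcal E}|\le2\|R\|_\eps\|\partial_tv\|_\eps
 +3\|PDv\|_\eps\|e(\partial_tA)v\|_\eps\le C(\mathcal E+\eps^2).
\]
Gronwall's inequality gives $\mathcal E=O(\eps^2)$. The corrector
$\tilde\phi-\psi$ also has energy $O(\eps^2)$. We have proved

\medskip\noindent{\bf Theorem 2.} {\it Let $\kappa=2/3$, and let $\psi$ solve
(\ref{KG}) with smooth data of compact support. The solution $e^{imy}\phi_\eps$
of $\Box u=0$ on $W_\eps$ with the corresponding data satisfies
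\[
 \|\phi_\eps-\psi\|_\eps+\|\partial_t(\phi_\eps-\psi)\|_\eps
 +\|PD(\phi_\eps-\psi)\|_\eps\le C\eps\qquad(|t|\le T),
\]
with $C$ independent of $\eps$.}

\medskip
The exterior derivative commutes with the de Rham operator. So $k=du$ solves
$\triangle k=0$, the equation proposed in \cite{K}, and its component
$k(\partial_y)=imu$ carries the Klein--Gordon wave function.

\medskip
n12. Spin is obtained on the same manifold with $\kappa=4/9$. Here, and only
here, we use torsion. The horizontal lift $v\mapsto v-(a\cdot v)\partial_y$
splits the tangent bundle of $W_\eps$ orthogonally as
$\R\partial_t\oplus T(\eps\Pi)\oplus\R\partial_y$. Declare $\partial_t$ and
$\partial_y$ parallel, and use the Levi-Civita connection of the surface on the
middle summand. This connection is metric. Its torsion is
$d(a\cdot dx)\otimes\partial_y$, which is proportional to the field strength.

Let $e_1,e_2,\nu$ be a positive orthonormal frame along the surface. Identify
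it with the spatial frame of $W_\eps$ formed by the normalized horizontal lifts
of $e_1,e_2$ and by $\partial_y$. Weyl spinors then become $\mathbb C^2$-valued
functions. Write $\sigma(v)=\sigma_iv_i$, with $\sigma_i$ the Pauli matrices,
and $N=\sigma(\nu)$.

Along the surface the spinor connection is
$\partial_\alpha+\frac12N\sigma(\partial_\alpha\nu)$, where $\partial_\alpha$
is the derivative along $e_\alpha$ \cite{Fr}. Its second term drops out of the
Weyl operator. Indeed, $N$ anticommutes with $\sigma(e_\alpha)$, and
\begin{equation}\label{shape}
 \sum_\alpha\sigma(e_\alpha)\sigma(\partial_\alpha\nu)=0
\end{equation}
because the shape operator is symmetric and traceless. So for a spinor
$e^{imy}\phi(t,x)$ the massless Weyl equation is
\begin{equation}\label{weyl}
 i\partial_t\phi=H_\eps\phi,\qquad
 H_\eps=-\tfrac{3i}2\,\sigma_iP_{ik}D_k+mN .
\end{equation}
The operator $H_\eps$ is symmetric for $\|\cdot\|_\eps$, being a twisted Dirac
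operator of the surface plus a Hermitian matrix.

We need the kernel of the Dirac operator
$\mathcal D=-i\sigma_iP_{ik}\partial_k$ of $\bar\Pi$. By (\ref{shape}),
$\mathcal D$ anticommutes with $N$. So the kernel contains all spinors
$\theta_1+N\theta_2$ with constant $\theta_1,\theta_2\in\mathbb C^2$. They span
four dimensions, since $\langle N\rangle=0$.

On a closed Riemann surface the kernel has dimension $2h^0(L)$, where $L$ is
the square root of the canonical bundle that defines the spin structure
\cite{Hi}. In genus $3$ the degree of $L$ is $2$. If $h^0(L)\ge3$, two
independent sections would vanish at a common point. Their ratio would be a map
of degree one onto the sphere, which is impossible. Hence the kernel consists
exactly of the spinors $\theta_1+N\theta_2$.

Now let $(\psi_1,\psi_2)$ solve the Dirac equation
\begin{equation}\label{dirac}
 i\partial_t\psi_1=-i\sigma_kD_k\psi_1+m\psi_2,\qquad
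 i\partial_t\psi_2=i\sigma_kD_k\psi_2+m\psi_1
\end{equation}
with smooth data of compact support. Using $N^2=1$ and the anticommutation, we
find
\[
 (i\partial_t-H_\eps)(\psi_1+N\psi_2)
 =i\sigma_iQ_{ik}D_k\psi_1-iN\sigma_iQ_{ik}D_k\psi_2 ,
\]
where $Q$ and $N$ are evaluated at $x/\eps$. By (\ref{means}), the columns of
$\sigma_iQ_{ik}$ are orthogonal to the kernel of $\mathcal D$. Since
$\mathcal D$ is elliptic and self-adjoint, there are smooth matrices $w_k$ on
$\bar\Pi$ with $\frac32\mathcal Dw_k=i\sigma_iQ_{ik}$. Then also
$\frac32\mathcal D(Nw_k)=-iN\sigma_iQ_{ik}$. Therefore
\[
 \tilde\phi=\psi_1+N\psi_2
 +\eps\,w_k(x/\eps)D_k\psi_1+\eps\,Nw_k(x/\eps)D_k\psi_2
\]
satisfies $(i\partial_t-H_\eps)\tilde\phi=O(\eps)$ uniformly, with support in a
fixed ball for $|t|\le T$. As $H_\eps$ is symmetric, the distance from
$\tilde\phi$ to an exact solution grows at a rate $O(\eps)$. This proves

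\medskip\noindent{\bf Theorem 3.} {\it Let $\kappa=4/9$, and let
$(\psi_1,\psi_2)$ solve (\ref{dirac}) with smooth data of compact support. The
solution $e^{imy}\phi_\eps$ of the massless Weyl equation on $W_\eps$ with
$\phi_\eps=\psi_1+N\psi_2$ at $t=0$ satisfies
\[
 \|\phi_\eps-\psi_1-N\psi_2\|_\eps\le C\eps\qquad(|t|\le T),
\]
with $C$ independent of $\eps$.}

\medskip
No component of the Dirac spinor is lost, because $\langle N\rangle=0$ implies
$\|\psi_1+N\psi_2\|_\eps^2\to\|\psi_1\|_{L^2}^2+\|\psi_2\|_{L^2}^2$.

Two restrictions remain. By Theorem 1(a), fastest rays can follow a world line
only while it is optimal, so a longer world line is represented piece by piece.
Also, rays and waves are treated with the different metrics (\ref{main}) and
(\ref{W}), and we do not claim that one sequence serves both.

Thus each step of the de Broglie programme can be carried out in four
dimensions, as a limit, for every smooth electromagnetic field. Fermat's
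principle for the metrics (\ref{main}) becomes Hamilton's principle for the
massive charge, and the massless wave equations on $W_\eps$ become its
Klein--Gordon and Dirac equations.

\end{document}
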